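\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\title[Kloosterman sign changes in short intervals]
{Sign changes of Kloosterman sums in short intervals.
Square-free moduli with at most three or four prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05; Secondary 11N36, 11F72}
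\keywords{Kloosterman sums, sign changes, almost primes, short intervals}

\begin{document}

\begin{abstract}
There is an absolute \(\delta>0\) such that, for fixed \(k\geq3\) and
\(X^{1-\delta}\leq Y\leq X\), the normalized Kloosterman sum
\(\Kl(1;q)\) takes each sign on \(\gg Y(\log\log X)^{k-3}/\log X\)
square-free \(q\in(X,X+Y]\) with at most \(k\) prime factors. For
\(k=3\) this localizes the recent theorem of Matom\"aki--Xi and
Hu--Liu--Zhang. For \(k=4\) it also raises the count of Xiao and Li by a
factor \(\log\log X\). With a bounded number of prime factors we reach
intervals of length \(X^\theta\) for every \(\theta>2/3\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Statement of the results}

Write \(\e(z)=\exp(2\pi iz)\) and, for \((a,q)=1\),
\[
  \Kl(a;q)=\frac1{\sqrt q}\sum_{\substack{x\bmod q\\(x,q)=1}}
  \e\Bigl(\frac{ax+\overline x}{q}\Bigr).
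\]
For square-free \(q\) this is a real number of absolute value at most
\(2^{\om(q)}\), where \(\om\) counts distinct prime factors. A
\(P_k\)-modulus is a square-free \(q\) with \(\om(q)\leq k\).

It is not known whether \(\Kl(1;p)\) changes sign infinitely often along
the primes. Fouvry and Michel~\cite{FM} found \(\gg X/\log X\) moduli of
each sign among the \(P_{23}\)-moduli in \((X,2X]\). The number of prime
factors needed for sign changes was lowered to \(18\) by
Sivak-Fischler~\cite{SF}, to \(15\) by Matom\"aki~\cite{Mat}, to \(10\)
and \(7\) by Xi~\cite{Xi1,Xi2}, to \(6\) by Zhang and Zhong~\cite{ZZ},
to \(5\) by Xiao~\cite{Xiao}, and to \(4\) by Xiao and Li~\cite{XL}. The
current record is \(3\), again with the count \(\gg X/\log X\). It is
due independently to Matom\"aki and Xi~\cite{MX} and to Hu, Liu and
Zhang~\cite{HLZ}; see \cite[Section~1.1]{LZ} for a further manuscript of
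Liu. By a different method, Li and Zhong~\cite{LZ} obtain
\(X^{1-o(1)}\) moduli of each sign with exactly three prime factors.

These results concern intervals of length comparable to \(X\), and their
counts are at most of order \(X/\log X\). We shorten the interval for
three prime factors, and from four prime factors on we also increase the
order of the count.

\begin{theorem}\label{thm:main}
There is an absolute constant \(\delta>0\) with the following property.
Fix \(k\geq3\) and \(\sigma\in\{+1,-1\}\). If \(X\) is sufficiently large
and \(X^{1-\delta}\leq Y\leq X\), then
\begin{multline*}
  \#\{X<q\leq X+Y:\ \mu^2(q)=1,\ \om(q)\leq k,\ \sigma\Kl(1;q)>0\}\\
  \gg_k\frac{Y(\log\log X)^{k-3}}{\log X}.
\end{multline*}
\end{theorem}

The case \(k=3\), \(Y=X\) is the theorem of \cite{MX,HLZ}. The case
\(k=4\), \(Y=X\) replaces the bound \(X/\log X\) of
\cite[Theorem~1.1]{XL} by \(X\log\log X/\log X\). More prime factors
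allow much shorter intervals.

\begin{theorem}\label{thm:short}
For \(2/3<\theta<1\) there is an integer
\(k\ll\log\bigl(1/(\theta-2/3)\bigr)\), with an absolute implied
constant, such that for \(\sigma\in\{+1,-1\}\), large \(X\) and
\(X^\theta\leq Y\leq X\),
\[
  \#\{X<q\leq X+Y:\ \mu^2(q)=1,\ \om(q)\leq k,\ \sigma\Kl(1;q)>0\}
  \gg_\theta\frac{Y}{\log X}.
\]
\end{theorem}

The exponent \(2/3\) is that of Kuznetsov's bound
\(\sum_{q\leq X}\Kl(1;q)\ll X^{2/3+o(1)}\)~\cite{Kuz}, which has not been
lowered even for unrestricted moduli.

We do not obtain sign changes on \(P_2\)-moduli. The natural weight for
that problem puts several times more mass on products of four primes than
we can recover from products of two. We have not computed a value of
\(\delta\).

\subsection{Main ideas of the proof}

We look for moduli \(q=mn\), where \(m\leq X^\delta\) is any square-free
integer and \(n\) has at most three prime factors, all large. For each
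\(m\) we find \(\gg Y/(m\log X)\) moduli of each sign. Summation over
\(m\) with \(k-3\) prime factors then gives Theorem~\ref{thm:main}.

The sum \(\Kl(1;mn)\) is the product of a sum modulo \(m\) and a sum
modulo \(n\). We replace the first factor by its sign. This preserves the
sign of the product and removes any need to know how \(n\) is distributed
modulo \(m\). The modified sequence is a linear combination of
Kloosterman sums attached to cusps of \(\Gamma_0(dm^2)\). Kuznetsov's
formula therefore gives it a level of distribution in short intervals,
close to \(Y^{3/2}/X\). In long intervals, the untwisted estimate is due
to Fouvry and Michel~\cite{FM}, and twists by Dirichlet characters were
treated by Drappeau and Maynard~\cite{DM}.

We separate the signs by comparing masses, and bound the unwanted mass by
two second moments, as in~\cite{XL}. We use the unsquared quadratic sieve
weight of Hu, Liu and Zhang~\cite{HLZ}, which is related to the weights
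of~\cite{DM}. From~\cite{HLZ} we also take its vanishing for even
\(\om(n)\geq4\), the use of a Fourier representation, and the way small
primes are removed. Their final inequality for dyadic sums does not imply
one for our sums, so we prove the comparison we need. Seven or more prime
factors are controlled by the functions of the linear sieve, and all the
sieve integrals can be checked by hand.

\subsection{Organization of the paper}
Section~\ref{sec:setup} sets up the sieve and bounds the signed sum.
Section~\ref{sec:boxes} proves equidistribution of the local factors, and
Section~\ref{sec:mass} turns it into bounds for the absolute mass. The
resulting integrals are estimated in Section~\ref{sec:const}. Both
theorems are proved in Section~\ref{sec:proof}.

\section{Sieve framework and mass separation}\label{sec:setup}

\subsection{Weights and mass separation}

Put \(K(a;q)=\Kl(\overline a^{\,2};q)\), with \(K(a;1)=1\). The Chinese
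remainder theorem gives
\begin{equation}\label{eq:mult}
  K(a;q_1q_2)=K(aq_2;q_1)K(aq_1;q_2)\qquad((q_1,q_2)=1).
\end{equation}
The number \(\sqrt p\,K(a;p)\) is a sum of \(p-1\) roots of unity of
order dividing \(p\), so it is congruent to \(-1\) modulo
\(1-\e(1/p)\). Hence \(K(a;q)\neq0\) for square-free \(q\).

Throughout, \(N\) is large, \(1\leq T\leq N^{1/3}\), and \(m\leq N\) is
square-free. Every \(o(1)\) refers to \(N\to\infty\) and is uniform in
the stated ranges of \(T\) and \(m\). Fix once and for all a smooth
\(g\geq0\), compactly supported in \((0,1)\), with integral \(1\). Set
\[
  G(n)=g\bigl(T(n/N-1)\bigr),\qquad \cM=\frac{N}{T\log N}.
\]
Fourier inversion in \(\log n\) gives, for every fixed \(j\geq0\),
\begin{equation}\label{eq:Ghat}
  G(n)=\int_{\mathbb R}\widehat G(t)n^{-it}\,dt,\qquad
  \widehat G(t)\ll_j T^{-1}(1+|t|/T)^{-j}.
\end{equation}
Define
\[
  \kappa(n)=\sgn\bigl(K(n;m)\bigr)K(m;n)
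\]
if \(mn\) is square-free, and \(\kappa(n)=0\) otherwise. Then
\(|\kappa(n)|\leq2^{\om(n)}\). By~\eqref{eq:mult}, \(\kappa(n)\) and
\(\Kl(1;mn)\) have the same sign whenever \(mn\) is square-free.

For small \(\eps>0\) put
\[
  \ell=\lceil\log_2(1/\eps)\rceil,\qquad \eps^*=(2\ell+2)\eps,\qquad
  \vartheta=\tfrac12-\eps^*-2\eps,
\]
where \(\log_2\) is the logarithm to base \(2\). Thus
\(\vartheta\to1/2\) as \(\eps\to0\). The symbol \(\sum^\flat\) denotes a
sum over integers all of whose prime factors exceed \(N^\eps\). Our
weight is
\[
  W(n)=4\sum_{d\mid n}\mu(d)
  \Bigl(\vartheta-\frac{\log d}{\log N}\Bigr)_+^2 .
\]
It is an iterated backward difference of \(4y_+^2\) of order \(\om(n)\).
That function and its first two derivatives are nondecreasing, so
\(W(n)\geq0\) when \(\om(n)\leq3\). Let
\begin{gather*}
  S=\sideset{}{^\flat}\sum_n G(n)\kappa(n)W(n),\\
  H_{\leq3}=\sideset{}{^\flat}\sum_{\om(n)\leq3}G(n)|\kappa(n)|W(n),\qquad
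  H_{\geq4}=\sideset{}{^\flat}\sum_{\om(n)\geq4}G(n)|\kappa(n)W(n)|.
\end{gather*}
Let \(M_\sigma\) be the part of \(H_{\leq3}\) with \(\sigma\kappa(n)>0\).
The part of \(S\) with \(\om(n)\leq3\) equals
\(\sigma(2M_\sigma-H_{\leq3})\), and it differs from \(S\) by at most
\(H_{\geq4}\). Therefore
\begin{equation}\label{eq:sep}
  2M_\sigma\geq H_{\leq3}-H_{\geq4}-|S|.
\end{equation}

\subsection{A level of distribution}

We recall the spectral facts that we use. Let \(\fa,\fb\) be cusps of
\(\Gamma=\Gamma_0(q)\) with scaling matrices \(\gamma_\fa,\gamma_\fb\).
Let \(S_{\fa\fb}(c)\) be the sum of \(\e((x+y)/c)\) over the matrices
\(\left(\begin{smallmatrix}x&*\\c&y\end{smallmatrix}\right)
\in\gamma_\fa^{-1}\Gamma\gamma_\fb\), with \(x,y\) taken modulo \(c>0\).
For \(\phi\in C_c^\infty(0,\infty)\), Kuznetsov's formula
\cite[Theorem~1]{DI} reads
\begin{multline}\label{eq:kuz}
  \sum_c\frac{S_{\fa\fb}(c)}c\,\phi\Bigl(\frac{4\pi}c\Bigr)
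  =\int\widehat\phi(t_f)\overline{\rho_{f\fa}}\rho_{f\fb}\,df\\
  +\sum_{k\geq2\text{ even}}i^k\widetilde\phi(k)
   \sum_{f\text{ of weight }k}\overline{\rho_{f\fa}}\rho_{f\fb}.
\end{multline}
Here \(\int df\) is the sum over an orthonormal basis of Maass cusp forms
plus the integral over Eisenstein series. The last sum runs over an
orthonormal basis of holomorphic cusp forms. The \(\rho_{f\fa}\) are
suitably normalized first Fourier coefficients, and
\begin{gather*}
  \widehat\phi(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty
  \bigl(J_{2it}(x)-J_{-2it}(x)\bigr)\phi(x)\frac{dx}x,\\
  \widetilde\phi(k)=\int_0^\infty J_{k-1}(x)\phi(x)\frac{dx}x.
\end{gather*}
The spectral large sieve \cite[Theorem~2]{DI}, applied to a single
coefficient, gives
\begin{equation}\label{eq:sls}
  \int_{t_f\in[-V,V]}|\rho_{f\fa}|^2\,df
  +\sum_{k\leq V}\ \sum_{f\text{ of weight }k}|\rho_{f\fa}|^2\ll V^2
  \qquad(V\geq1),
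\end{equation}
uniformly in \(q\) and \(\fa\). The forms with non-real \(t_f\) are called
exceptional. They have \(t_f=i\beta_f\) with \(0<\beta_f\leq7/64<1/8\)
\cite[Appendix~2]{Kim}.

\begin{lemma}\label{lem:spectral}
For \(d\leq2N\) and \((dh,m)=1\),
\[
  \sum_{\substack{d\mid n\\(n,m)=1}}G(n)\,
  \e\Bigl(\frac{h\overline n^{\,2}}m\Bigr)K(m;n)
  \ll m^{5/4}N^{1/2+o(1)}
  \Bigl(T^{1/2}+\frac{N^{1/4}}{Td^{1/2}}\Bigr).
\]
\end{lemma}

\begin{proof}
\emph{The cusps.} Take \(q=dm^2\) and \(w=dm\). Choose \(v\) coprime to
\(w\) with \(v\equiv d\overline h\pmod m\). Let
\(\gamma_\fb\in\mathrm{SL}_2(\mathbb Z)\) have bottom row \((w,v)\), and
put \(\fb=\gamma_\fb\infty\). Since \(q\mid w^2\), this cusp has width
one, so \(\gamma_\fb\) is a scaling matrix for it.

A matrix of \(\mathrm{SL}_2(\mathbb Z)\) with bottom row \((c,y)\) lies
in \(\Gamma\gamma_\fb\) if and only if \(cv\equiv yw\pmod q\). This says
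that \(c=mn\) with \(d\mid n\) and \(y\equiv\overline hn\pmod m\). It
forces \((n,m)=1\), and the Chinese remainder theorem gives
\begin{equation}\label{eq:cusp}
  S_{\infty\fb}(mn)=
  \e\Bigl(\frac{\overline h+h\overline n^{\,2}}m\Bigr)\sqrt n\,K(m;n).
\end{equation}
By the same criterion,
\(\left(\begin{smallmatrix}x&*\\c&y\end{smallmatrix}\right)\) lies in
\(\gamma_\fb^{-1}\Gamma\gamma_\fb\) if and only if \(w\mid c\) and
\(y-x\equiv vc/w\pmod m\). Detect this congruence by additive characters.
Then \(|S_{\fb\fb}(c)|\) is at most the average over \(z\bmod m\) of the
classical sums \(|S(1-zc/m,1+zc/m;c)|\). The two arguments have greatest
common divisor at most \(2\). By Weil's bound, for
\(\fa\in\{\infty,\fb\}\),
\begin{equation}\label{eq:weil}
  S_{\fa\fa}(c)\ll\mathbf 1_{d\mid c}\,\tau(c)\sqrt c.
\end{equation}

\emph{The transforms.} Let \(Z\geq Z_0\), a large absolute constant.
Suppose that \(\phi\) is supported in a subinterval of \([1/Z,2/Z]\) of
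logarithmic length at most \(1/T\), and that
\((x\,d/dx)^j\phi\ll T^j\) for \(j\leq2\). Insert the series
\[
  J_s(x)=\sum_{l\geq0}\frac{(-1)^l(x/2)^{2l+s}}{l!\,\Gamma(l+1+s)}.
\]
For real \(|t|\geq1\) we have
\(|\Gamma(l+1+2it)\sinh\pi t|\gg|t|^{1/2}\). Estimating each term
trivially, or after two integrations by parts, gives
\[
  \widehat\phi(t)\ll T^{-1}|t|^{-1/2}(1+|t|/T)^{-2}.
\]
The series also gives \(\widehat\phi(t)\ll T^{-1}\log Z\) for real
\(|t|\leq1\), and \(\widetilde\phi(k)\ll T^{-1}/(k-1)!\). By
\eqref{eq:sls} and Cauchy's inequality, the non-exceptional terms
of~\eqref{eq:kuz} total \(O(T^{1/2}\log Z)\).

For real \(|s|\leq1/4\) and \(x\leq2/Z_0\), the series shows that
\(-\partial_sJ_s(x)\asymp x^s\log(1/x)\). Integrating over
\(|s|\leq2\beta\) gives
\begin{equation}\label{eq:kernel}
  x^{-2\beta}\ll\frac{J_{-2\beta}(x)-J_{2\beta}(x)}{\sin\pi\beta}
  \ll x^{-2\beta}\log(1/x)\qquad(0<\beta\leq\tfrac18).
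\end{equation}

\emph{The exceptional forms.} Apply~\eqref{eq:kuz} with both cusps equal
to \(\fa\in\{\infty,\fb\}\), with \(Z=Z_0d^2\), and with
\(\phi(x)=g(Zx-1)\). The preceding bounds hold with \(1\) in place of
\(T\), and the exceptional terms all have the same sign. From
\eqref{eq:weil} and~\eqref{eq:kernel} we get
\begin{equation}\label{eq:density}
  \sum_{f\text{ exceptional}}d^{4\beta_f}|\rho_{f\fa}|^2
  \ll\log Z+\sum_{\substack{c\leq4\pi Z\\d\mid c}}\frac{\tau(c)}{\sqrt c}
  \ll N^{o(1)}.
\end{equation}

Now use the cusps \(\infty,\fb\), with \(Z=mN/(2\pi)\) and
\(\phi(4\pi/(mu))=(u/N)^{1/2}G(u)\). By~\eqref{eq:cusp}, the sum in the
lemma is \(m\sqrt N\) times the left side of~\eqref{eq:kuz}, up to a
factor of absolute value one. We have
\(Z^{2\beta_f}\leq d^{4\beta_f}(1+Z^{1/4}d^{-1/2})\). By
\eqref{eq:kernel}, \eqref{eq:density} and Cauchy's inequality, the
exceptional terms total
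\(\ll N^{o(1)}T^{-1}(1+(mN)^{1/4}d^{-1/2})\). The lemma follows.
\end{proof}

\begin{lemma}\label{lem:level}
Fix \(0<\eta<1/2\). If \(m\leq N^{\eta/100}\) and
\(D\leq N^{1/2-\eta}T^{-3/2}\), then
\[
  \sum_{d\leq D}\Bigl|\sum_{d\mid n}G(n)\kappa(n)\Bigr|
  \ll_\eta\frac{N^{1-\eta/10}}T.
\]
\end{lemma}

\begin{proof}
Expand \(y\mapsto\sgn\Kl(y;m)\) in Dirichlet characters modulo \(m\). By
Parseval's identity, the coefficients have absolute sum at most
\(m^{1/2}\). For \((y,m)=1\), the sum
\(\sum_h\overline\chi(h)\e(hy/m)\) equals \(\chi(y)\) times the Gauss sum
of \(\overline\chi\). Since \(m\) is square-free, that Gauss sum has
absolute value at least \(1\). Hence, for \((n,m)=1\),
\[
  \sgn K(n;m)=\sum_{\substack{h\bmod m\\(h,m)=1}}
  c_h\,\e\Bigl(\frac{h\overline n^{\,2}}m\Bigr),\qquad
  \sum_h|c_h|\leq m^{3/2}.
\]
Write \(\mu^2(n)=\sum_{b^2\mid n}\mu(b)\) and put \(B=N^{\eta/5}\). For
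\(b\leq B\), apply Lemma~\ref{lem:spectral} with \([d,b^2]\geq d\) in
place of \(d\). The sum over \(n\) is empty if this modulus exceeds
\(2N\) or is not coprime to \(m\). These terms contribute
\[
  \ll m^3BN^{o(1)}\bigl(DN^{1/2}T^{1/2}+N^{3/4}D^{1/2}/T\bigr)
  \ll m^3BN^{1-\eta/2+o(1)}/T.
\]
By Weil's bound and the divisor bound, the terms \(b>B\) contribute
\[
  \ll N^{o(1)}\sum_{B<b\leq\sqrt{2N}}\Bigl(\frac N{Tb^2}+1\Bigr)
  \ll N^{o(1)}\Bigl(\frac N{TB}+N^{1/2}\Bigr).
\]
Both bounds suffice, since \(T\leq N^{1/3}\).
\end{proof}

\subsection{The signed sum}

\begin{proposition}\label{prop:signed}
Let \(\lambda_d\) be supported on \(d\leq D\), with \(|\lambda_d|\leq1\).
Suppose that \(m\leq N^{\eps/100}\) and
\(DT^{3/2}\leq N^{1/2-\eps-\eps^*}\). Then, for \(N\geq N_0(\eps)\),
\[
  \sideset{}{^\flat}\sum_nG(n)\kappa(n)\sum_{d\mid n}\lambda_d\ll\eps\cM,
\]
with an absolute implied constant. In particular, \(S\ll\eps\cM\) when
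\(T,m\leq N^{\eps/100}\).
\end{proposition}

\begin{proof}
We use a sieve of Brun--Hooley type~\cite{FH}, as in
\cite[Section~3]{HLZ}. Put \(z_j=N^{\eps2^{-j}}\) for \(j\geq0\). Let
\(P_j\) be the product of the primes in \((z_{j+1},z_j]\), and set
\[
  \Theta(n)=\prod_{j\geq0}\
  \sum_{\substack{b\mid(n,P_j)\\\om(b)\leq\ell+j}}\mu(b).
\]
This is a divisor sum with coefficients bounded by \(1\) and supported up
to \(\prod_jz_j^{\ell+j}=N^{\eps^*}\). Its product with
\(\sum_{d\mid n}\lambda_d\) is a divisor sum of level \(DN^{\eps^*}\) with
coefficients \(\ll N^{o(1)}\). By Lemma~\ref{lem:level} with
\(\eta=\eps\), the sum in the proposition becomes \(o(\cM)\) if the
restriction \(\flat\) is replaced by the factor \(\Theta(n)\).

If \(n\) has no prime factor up to \(N^\eps\), then \(\Theta(n)=1\).
Otherwise let \(j\) be maximal with \((n,P_j)>1\). Then \(\Theta(n)=0\)
unless \(\om((n,P_j))>\ell+j\). Let \(f_j\) be the multiplicative function
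supported on square-free integers with
\[
  f_j(p)=0\quad(p\leq z_{j+1}),\qquad
  f_j(p)=8\cdot2^9\quad(p\mid P_j),\qquad
  f_j(p)=8\quad(p>z_j).
\]
On square-free \(n\), each of \(\kappa(n)\), \(\Theta(n)\) and
\(\sum_{d\mid n}\lambda_d\) is bounded by \(2^{\om(n)}\). The replacement
therefore costs at most
\[
  \sum_{j:\,P_j>1}2^{-9(\ell+j)}\sum_nG(n)f_j(n).
\]
Since \(N/T\geq N^{2/3}\), Shiu's theorem~\cite{Shiu} and Mertens'
estimate give
\[
  \sum_nG(n)f_j(n)\ll\cM\exp\Bigl(\sum_{p\leq2N}\frac{f_j(p)}p\Bigr)
  \ll(2^j/\eps)^8\cM.
\]
The total cost is \(\ll2^{-9\ell}\eps^{-8}\cM\leq\eps\cM\). For the last
assertion take \(D=N^\vartheta\).
\end{proof}

\section{Equidistribution on prime boxes}\label{sec:boxes}

\subsection{Prime boxes}

For \(r\geq2\) let
\[
  \cT_r=\{0<x_1<\cdots<x_r:\ x_1+\cdots+x_r=1\},\qquad
  d\nu=\frac{dx_1\cdots dx_{r-1}}{x_1\cdots x_r}.
\]
Write \(x_J=\sum_{i\in J}x_i\). A \emph{box} is a fixed product \(\fB\)
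of half-open intervals in the coordinates \(x_1,\ldots,x_{r-1}\), whose
closure lies in \(\cT_r\). We write \(n\in\fB\) if \(n=p_1\cdots p_r\)
with \(p_1<\cdots<p_r\) and \((\log p_i/\log N)_{i<r}\in\fB\). When
\(G(n)\neq0\), the remaining coordinate is
\(x_r=\log p_r/\log N+O(1/\log N)\).

\begin{lemma}\label{lem:count}
Let \(T\leq N^{\eps/3}\), and let \(\fB\subset\cT_r\) be a box on which
\(x_1>\eps\). Then
\begin{gather*}
  \sum_{n\in\fB}G(n)=(\nu(\fB)+o(1))\cM,\\
  \sideset{}{^\flat}\sum_{\om(n)=r}\mu^2(n)G(n)
  =\bigl(\nu(\{x\in\cT_r:x_1>\eps\})+o(1)\bigr)\cM.
\end{gather*}
\end{lemma}

\begin{proof}
Fix \(P=p_1\cdots p_{r-1}\) and put \(y=N/P\). Only \(y>p_{r-1}/2\) can
contribute, and then \(y/T\gg y^{2/3}\). The prime number theorem holds in
intervals of length \(y^{7/12+\eta}\) for each \(\eta>0\)~\cite{Hux}, so
\[
  \sum_pG(Pp)=(1+o(1))\frac{N}{TP\log y}.
\]
The condition \(p>p_{r-1}\) is automatic if \(y\geq p_{r-1}\). The range
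\(p_{r-1}/2<y<p_{r-1}\) corresponds to a strip of width \(O(1/\log N)\)
in the exponents and contributes \(o(\cM)\). Summing over
\(p_1,\ldots,p_{r-1}\) by Mertens' theorem proves both formulas.
\end{proof}

\subsection{Sums of traces}

Define polynomials \(s_j\) by
\(s_j(2\cos u)=\sin((j+1)u)/\sin u\). For \(j\geq1\) they have mean zero
under the Sato--Tate law \(\sqrt{4-t^2}\,dt/(2\pi)\) on \([-2,2]\). Also
\(t^2=1+s_2(t)\).

We quote four estimates. In them \(j,j_i\geq1\) and \(0<\eta<1/4\) are
fixed. The integers \(h,h_i\) and the summation variables are coprime to
the moduli. The coefficients \(\alpha_u,\beta_v\) are bounded by \(1\) and
supported on \((U,2U]\) and \((V,2V]\).

For every character \(\chi\) modulo \(p\), the work of Deligne and
Katz~\cite{Katz} gives (see \cite[Lemma~3.2]{Xi3})
\begin{equation}\label{eq:katz}
  \sum_{x\bmod p}\chi(x)s_j(K(x;p))\ll\sqrt p.
\end{equation}
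By \cite[Theorems~1.5 and~1.17]{FKM}, in the form of
\cite[Lemmas~4.1 and~4.2]{MX},
\begin{align}
  \sum_{\substack{u\leq U\\u\text{ prime}}}s_j(K(hu;p))&\ll Up^{-\eta/20}
  &&(U\geq p^{3/4+\eta}),\label{eq:primes}\\
  \sum_{u,v}\alpha_u\beta_vs_j(K(huv;p))&\ll UVp^{-\eta/4}
  &&(U\geq p^\eta,\ V\geq p^{1/2+\eta}).\label{eq:bilinear}
\end{align}
Finally, let \(q\) be a product of a fixed number of distinct primes
\(p_i\). Let \(\gamma_{u,v}\) be bounded and, for each \(v\), depend only
on \(u\bmod v\). By \cite[Proposition~7.2]{FM}, in the form of
\cite[Lemma~4.8]{MX},
\begin{multline}\label{eq:FM}
  \sum_{u,v}\alpha_u\beta_v\gamma_{u,v}\prod_is_{j_i}(K(h_iuv;p_i))\\
  \ll UV\bigl(q^{-1/8}+q^{1/8}V^{-1/4}+(V/U)^{1/2}\bigr).
\end{multline}

For \(n=p_1\cdots p_r\) coprime to \(m\), put \(K_i=K(mn/p_i;p_i)\). Then
\(|\kappa(n)|=|K_1\cdots K_r|\) by~\eqref{eq:mult}.

\begin{lemma}\label{lem:equi}
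Let \(\fB\subset\cT_r\) be a box, and let \(J\subset\{1,\ldots,r\}\) be
nonempty. Suppose that one of the following holds throughout the closure
of \(\fB\).
\begin{enumerate}
\item[(i)] \(x_J<1/2\).
\item[(ii)] \(x_A<x_B<x_C\) for a fixed partition of \(\{1,\ldots,r\}\)
into sets \(A,B,C\) such that \(J\) meets \(A\) but not \(C\).
\item[(iii)] \(r=3\), \(J=\{3\}\) and \(x_2>x_3/2\).
\item[(iv)] \(r=2\), \(J=\{2\}\) and \(x_1>3x_2/4\).
\end{enumerate}
Then there is \(\delta(\fB)>0\) such that, for fixed \(j_i\geq1\) and
\(T,m\leq N^{\delta(\fB)}\),
\[
  \sum_{n\in\fB}G(n)\prod_{i\in J}s_{j_i}(K_i)=o(\cM).
\]
\end{lemma}

\begin{proof}
Every \(p_i\) exceeds a fixed power of \(N\), so we may assume that
\((m,n)=1\). It is enough to prove the bound \(O(N^{1-c})\) with some
\(c=c(\fB)>0\), uniformly in \(T\) and \(m\).

In case (iv), fix \(p_2\) and apply~\eqref{eq:primes} to the sum over
\(p_1\), by partial summation. This suffices because \(G\) has total
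variation \(O(1)\).

In the other cases, split the primes into dyadic ranges whose product has
size \(\asymp N\). There are \(O((\log N)^r)\) pieces. In each of them
remove \(G\) by~\eqref{eq:Ghat}, at the cost of a factor
\(\int|\widehat G|\ll1\). The primes now run independently over disjoint
intervals, with coefficients \(p_i^{-it}\). Their exponents satisfy the
assumed inequalities with a fixed margin. Case (iii) follows
from~\eqref{eq:bilinear} with \(p_3\) fixed.

In case (ii), fix the primes indexed by \(A\). Apply~\eqref{eq:FM} with
\[
  q=\prod_{i\in J\cap A}p_i,\quad v=\prod_{i\in B}p_i,\quad
  u=\prod_{i\in C}p_i,\quad
  \gamma_{u,v}=\prod_{i\in J\cap B}s_{j_i}(K_i).
\]
Each of its three terms saves a fixed power of \(N\).

In case (i), put \(v=\prod_{i\in J}p_i\asymp V\) and \(u=n/v\asymp U\).
Extend \(x\mapsto s_{j_i}(K(x;p_i))\) by zero at \(x=0\), and subtract its
mean modulo \(p_i\). By~\eqref{eq:katz}, this changes each summand by
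\(O(p_1^{-1/2})\). As a function of \(u\bmod v\), the product of the
centered factors has only primitive frequencies. It thus equals
\(\sum_{(a,v)=1}c_v(a)\e(au/v)\), with \(\sum_a|c_v(a)|^2\ll1\). By
Cauchy's inequality over \((v,a)\) and the additive large sieve, the sum is
\[
  \ll V^{1/2}\bigl((V^2+U)U\bigr)^{1/2}
  \ll UV\bigl((V/U)^{1/2}+V^{-1/2}\bigr).
\]
This also saves a fixed power of \(N\).
\end{proof}

\section{Absolute mass and second moments}\label{sec:mass}

\subsection{Two- and three-prime moduli}

Put
\[
  \cR_2=\{x\in\cT_2:x_1>3/7\},\qquad \cR_3=\{x\in\cT_3:x_2>x_3/2\},
\]
and let \(c_2=0.44\), \(c_3=0.28\). Suppose that a random variable \(Z\)
has the Sato--Tate law, and that \(Z'\) is distributed as a product of
\(r-1\) independent Sato--Tate variables. Whatever their joint law,
\begin{equation}\label{eq:rearr}
  \mathbb E|ZZ'|\geq c_r\qquad(r=2,3).
\end{equation}
This is Matom\"aki's rearrangement bound~\cite{Mat}. The constants are
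rounded down from the values \(4\cdot0.11109\) and \(8\cdot0.03557\) in
\cite[Section~4.2]{Xi1}; see also \cite[Section~3]{XL}.

\begin{lemma}\label{lem:low}
Let \(r\in\{2,3\}\), and let \(\fB\) be a box with closure in \(\cR_r\).
There is \(\delta(\fB)>0\) such that, for \(T,m\leq N^{\delta(\fB)}\),
\[
  \sum_{n\in\fB}G(n)|\kappa(n)|\geq(c_r\nu(\fB)-o(1))\cM.
\]
\end{lemma}

\begin{proof}
Choose \(n\in\fB\) at random with weight \(G(n)\). Consider any weak limit
of the law of \((K_1,\ldots,K_r)\) along a sequence of admissible
\(N,T,m\) with \(N\to\infty\). Lemma~\ref{lem:count} gives the total
weight, and the \(s_j\) span the polynomials.

Case (i) of Lemma~\ref{lem:equi} shows that each \(K_i\) with \(i<r\) has
the Sato--Tate law in the limit. Cases (iii) and (iv) show the same for
\(K_r\). If \(r=3\), case (ii) with \(A=\{1\}\), \(B=\{2\}\), \(C=\{3\}\)
shows that \(K_1\) and \(K_2\) are independent. Now
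apply~\eqref{eq:rearr} to \(Z=K_r\) and \(Z'=K_1\cdots K_{r-1}\).
\end{proof}

\subsection{A grouping of the prime factors}

For \(x\in\cT_r\), put \(C(x)=1\) if \(x_r\leq1/2\), and \(C(x)=2\)
otherwise.

\begin{lemma}\label{lem:high}
Let \(r\geq4\), and let \(\fB\subset\cT_r\) be a box whose closure meets
no hyperplane \(x_J=x_{J'}\) with \(J,J'\) disjoint and nonempty. There is
\(\delta(\fB)>0\) such that, for \(T,m\leq N^{\delta(\fB)}\),
\[
  \sum_{n\in\fB}G(n)|\kappa(n)|
  \leq\Bigl(\int_\fB C(x)\,d\nu+o(1)\Bigr)\cM.
\]
\end{lemma}

\begin{proof}
No subset sum equals \(1/2\) on the closure of \(\fB\). Suppose first that
\(x_r<1/2\). At one point of the box, start from the singletons and merge
the two groups of smallest sum until three groups remain. Among four or
more groups the two smallest total at most \(1/2\), so every group keeps
a sum below \(1/2\). We obtain a partition with \(x_A<x_B<x_C<1/2\), and
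these inequalities persist on the closure of the box. We have
\begin{align*}
  2|\kappa(n)|&\leq\prod_{i\in A\cup B}K_i^2+\prod_{i\in C}K_i^2\\
  &=2+\sum_{\varnothing\neq J\subset A\cup B}\ \prod_{i\in J}s_2(K_i)
   +\sum_{\varnothing\neq J\subset C}\ \prod_{i\in J}s_2(K_i).
\end{align*}
Case (ii) of Lemma~\ref{lem:equi} covers the sets \(J\) that meet \(A\).
The others lie in \(B\) or in \(C\) and fall under case (i).
Lemma~\ref{lem:count} evaluates the constant term.

If \(x_r>1/2\), then \(|K_r|\leq2\) gives
\(|\kappa(n)|\leq1+\prod_{i<r}K_i^2\). Expand the product in the same way
and use case (i).
\end{proof}

\subsection{Insertion of the sieve weight}

For \(x\in\cT_r\) put
\[
  L_\vartheta(x)=4\sum_{J\subset\{1,\ldots,r\}}
  (-1)^{|J|}(\vartheta-x_J)_+^2,
\]
and define
\[
  \fG(\eps)=\sum_{r=2}^3c_r\int_{\cR_r\cap\{x_1>\eps\}}L_\vartheta\,d\nu
  -\sum_{r\geq4}\int_{\cT_r}C(x)|L_\vartheta|\,d\nu.
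\]
The second sum is shown to converge in Section~\ref{sec:const}.

\begin{proposition}\label{prop:transfer}
For fixed small \(\eps>0\) and \(\zeta>0\) there is \(\delta_0>0\) such
that, for large \(N\) and \(T,m\leq N^{\delta_0}\),
\[
  H_{\leq3}-H_{\geq4}\geq(\fG(\eps)-\zeta)\cM.
\]
\end{proposition}

\begin{proof}
Only \(r=\om(n)\leq1+1/\eps\) occurs, so
\(|\kappa(n)W(n)|\ll_\eps1\). Let \(\xi>0\). Consider the parts with
\(x_1>\eps\) of \(\cR_2\), of \(\cR_3\), and of each \(\cT_r\) with
\(r\geq4\). Fill them, up to measure \(\xi\), with finitely many disjoint
boxes that satisfy the hypotheses of Lemma~\ref{lem:low}
or~\ref{lem:high}. Take the boxes so small that \(L_\vartheta\) varies by
at most \(\xi\) on each.

For \(n\in\fB\) with \(G(n)\neq0\), and any \(x\in\fB\), we have
\(|W(n)-L_\vartheta(x)|\leq\xi+o(1)\). Apply the two lemmas box by box.
The terms of \(H_{\leq3}\) outside the boxes are nonnegative. Those of
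\(H_{\geq4}\) total \(O_\eps(\xi\cM)\) by Lemma~\ref{lem:count}. Hence
\[
  H_{\leq3}-H_{\geq4}\geq(\fG(\eps)-O_\eps(\xi)-o(1))\cM.
\]
Choose \(\xi\) small, and let \(\delta_0\) be the least of \(\eps/3\) and
the finitely many \(\delta(\fB)\).
\end{proof}

\section{The sieve constants}\label{sec:const}

Let \(B_j\) be the density of \(x_1U_1+\cdots+x_jU_j\), where the \(U_i\)
are independent and uniform on \([0,1]\). The third derivative of
\(4y_+^2\) is \(8\) times the Dirac mass at \(0\). For \(r\geq3\) it
follows that
\begin{equation}\label{eq:spline}
\begin{split}
  L_\vartheta(x)&=8x_1\cdots x_rB_r^{(r-3)}(\vartheta)\\
  &=8x_1x_2x_3\sum_{J\subset\{4,\ldots,r\}}(-1)^{|J|}B_3(\vartheta-x_J).
\end{split}
\end{equation}
Write \(L=L_{1/2}\). The density \(B_r\) is of class \(C^{r-2}\),
log-concave, and symmetric about \(1/2\). Hence \(L=0\) for even
\(r\geq4\), and \(L\leq0\) for \(r=5\). If \(x_r>1/2\), then
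\(B_r=1/x_r\) near \(1/2\). In that case \(L=8x_1x_2\) for \(r=3\), and
\(L=0\) for \(r\geq4\).

\subsection{Fixed prime-factor layers}

\begin{lemma}\label{lem:layers}
We have
\[
  \int_{\cR_2}L\,d\nu=\frac27,\qquad
  \int_{\cR_3}L\,d\nu=4\log\frac{16}9-\frac{\pi^2}6>0.656,\qquad
  \int_{\cT_5}|L|\,d\nu<0.17.
\]
\end{lemma}

\begin{proof}
For \(r=2\) we have \(L=4x_1x_2\), which gives the first value. For
\(r=3,5\), Fourier inversion in~\eqref{eq:spline} and the known sign of
\(L\) give
\[
  |L(x)|=\frac2\pi\int_0^\infty\prod_{i=1}^r(2\sin tx_i)\frac{dt}{t^3}.
\]
Integrate over \(\cT_r\), symmetrize, and put \(y_i=tx_i\). Then use
\(t^{-2}=\int_0^\infty s\exp(-st)\,ds\). This yields
\begin{align*}
  \int_{\cT_r}|L|\,d\nu
  &=\frac{2}{\pi r!}\int_{(0,\infty)^r}
    \prod_i\frac{2\sin y_i}{y_i}\,\frac{dy}{(y_1+\cdots+y_r)^2}\\
  &=\frac{2^{r+1}}{\pi r!}\int_0^\infty s(\operatorname{arccot}s)^r\,ds
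   =\frac{2^r}{\pi(r-1)!}\int_0^{\pi/2}u^{r-1}\cot^2u\,du.
\end{align*}
The interchanges are justified because
\(\int_0^\infty\exp(-sy)|\sin y|\,dy/y\ll\log(1+1/s)\).

For \(r=5\), the inequality \(0\leq u\cot u\leq1-u^2/3\) bounds the last
expression by
\[
  \frac{\pi^2}{18}-\frac{\pi^4}{180}+\frac{\pi^6}{6048}=0.166\ldots.
\]
For \(r=3\) it equals \(4\log2-\pi^2/6\), since
\(\int_0^{\pi/2}u^2\csc^2u\,du=\pi\log2\). On
\(\cT_3\setminus\cR_3\) we have \(x_3>1/2\), so \(L\,d\nu\) has density
\(8/x_3\). This region has mass
\[
  8\int_{1/2}^{2/3}\frac{x-1/2}x\,dx+8\int_{2/3}^1\frac{1-x}{2x}\,dx
  =4\log\frac98.
\]
Subtracting it gives the second value.
\end{proof}

\subsection{Many prime factors}

\begin{lemma}\label{lem:tail}
We have \(\sum_{r\geq6}\int_{\cT_r}|L|\,d\nu<0.12\). Moreover, for
\(1/4\leq\vartheta\leq1/2\) and \(0<\xi<1/12\),
\begin{equation}\label{eq:unif}
  \sum_{r\geq4}\int_{\cT_r\cap\{x_3<\xi\}}|L_\vartheta|\,d\nu\leq4\xi.
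\end{equation}
\end{lemma}

\begin{proof}
Put \(w_1(u)=\mathbf 1_{u>1}/u\) and, for \(i\geq2\),
\[
  w_i(u)=\frac1{i!}\int_{\substack{u_1+\cdots+u_i=u\\u_1,\ldots,u_i>1}}
  \frac{du_1\cdots du_{i-1}}{u_1\cdots u_i}.
\]
By symmetry, \(uw_i(u)=\int_0^{u-1}w_{i-1}(v)\,dv\) for \(u>1\). Let
\(w_{\rm o}\) and \(w_{\rm e}\) be the sums of \(w_i\) over odd and even
\(i\). Put \(c=\exp(-\gamma)/2<0.281\), where \(\gamma\) is Euler's
constant. The recursion shows that, for \(u>1\), the functions
\(w_{\rm o}/c\) and \(w_{\rm e}/c\) are the upper and lower functions
\(F\) and \(f\) of the linear sieve \cite[Chapter~12]{FI}. Since
\(f\leq1\), and \(f\) vanishes below \(2\),
\begin{equation}\label{eq:linear}
  w_{\rm e}(u)\leq c,\qquad
  w_{\rm o}(u)\leq\frac1u+c\Bigl(1-\frac3u\Bigr)_+\qquad(u>1).
\end{equation}
In particular \(w_{\rm o}+w_{\rm e}\leq1\), the sum being \(1/u\) on
\((1,2]\).

Take absolute values in the second line of~\eqref{eq:spline}, and put
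\(s=x_1+x_2+x_3\). The density \(B_3\) is supported on \([0,s]\). In both
assertions of the lemma we have \(s<\vartheta<1-s\), so the terms
\(J=\varnothing\) and \(J=\{4,\ldots,r\}\) vanish. Fix \(x_1,x_2,x_3\),
and symmetrize in the other coordinates. The terms with \(|J|=i\geq1\) and
\(r-3-i=j\geq1\) contribute
\begin{equation}\label{eq:ij}
  8\iiint_{x_1<x_2<x_3}\int_0^sB_3(t)w_i(u)w_j(v)\,dt\,
  \frac{dx_1\,dx_2\,dx_3}{x_3^2},
\end{equation}
where \(u=(\vartheta-t)/x_3\) and \(v=(1-s-\vartheta+t)/x_3\). Substitute
\(x_1=ax_3\) and \(x_2=bx_3\). The outer measure becomes
\(da\,db\,dx_3\), with \(0<a<b<1\). Since \(\int B_3=1\) and
\(\sum_{i,j}w_i(u)w_j(v)\leq1\), we obtain~\eqref{eq:unif}.

Now let \(\vartheta=1/2\). Only odd \(r\geq7\) matter, so \(i+j\) is even
and at least \(4\). The sum of \(w_i(u)w_j(v)\) over these pairs vanishes
unless \(u,v>1\). It then equals
\[
  w_{\rm e}(u)w_{\rm e}(v)+E,\qquad
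  E=w_{\rm o}(u)w_{\rm o}(v)-\frac1{uv}.
\]
We claim that \(E\leq c/3\). Note that \(|u-v|\leq s/x_3<3\), and assume
\(u\leq v\). If \(v\leq3\), then \(E=0\). If \(u\leq3<v\), then
\eqref{eq:linear} gives \(E\leq c(v-3)/(uv)\leq c/3\). If \(u>3\), it gives
\[
  E\leq\Bigl(c+\frac{1-3c}u\Bigr)\Bigl(c+\frac{1-3c}v\Bigr)-\frac1{uv}.
\]
The right side is affine in each of \(1/u,1/v\in[0,1/3]\), and its values
at the corners are \(c^2,c/3,c/3,0\). This proves the claim.

Finally, \(r\geq7\) forces \((5+a+b)x_3<1\). The sum of the
terms~\eqref{eq:ij} is therefore at most
\begin{multline*}
  8\Bigl(c^2+\frac c3\Bigr)\iint_{0<a<b<1}\frac{da\,db}{5+a+b}\\
  =4\Bigl(c^2+\frac c3\Bigr)(7\log7-12\log6+5\log5)
  <4\cdot0.173\cdot0.168<0.12.\qedhere
\end{multline*}
\end{proof}

\subsection{The numerical separation}

\begin{proposition}\label{prop:gap}
For all sufficiently small \(\eps>0\) we have \(\fG(\eps)>0.01\).
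\end{proposition}

\begin{proof}
Let \(\eps\to0\), so that \(\vartheta\to1/2\). On \(x_3\geq\xi\), only
\(r\leq2+1/\xi\) occurs. There~\eqref{eq:spline} and \(B_3\leq1/x_3\)
show that \(|L_\vartheta|/(x_1\cdots x_r)\ll_\xi1\). This ratio is also
bounded on \(\cR_2\). Dominated convergence and~\eqref{eq:unif} allow us
to pass to the limit in \(\fG(\eps)\). For \(r\geq4\), the limit \(L\)
vanishes where \(C(x)=2\). Lemmas~\ref{lem:layers} and~\ref{lem:tail} give
\[
  \lim_{\eps\to0}\fG(\eps)
  >0.44\cdot\tfrac27+0.28\cdot0.656-0.17-0.12>0.019.\qedhere
\]
\end{proof}

\section{Completion of the proofs}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix \(\eps\) so small that \(\fG(\eps)>0.01\) and that
Proposition~\ref{prop:signed} gives \(|S|\leq0.002\cM\). Take
\(\delta_0\leq\eps/100\) from Proposition~\ref{prop:transfer}, with
\(\zeta=0.002\). For \(T,m\leq N^{\delta_0}\) and large \(N\),
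inequality~\eqref{eq:sep} gives \(M_\sigma\geq0.003\cM\). Each term of
\(M_\sigma\) is \(O(1)\), so it has \(\gg\cM\) nonzero terms.

Put \(\delta=\delta_0/2\). For square-free \(m\leq X^\delta\), take
\(N=X/m\geq X^{1/2}\) and \(T=X/Y\). Then \(T,m\leq N^{\delta_0}\).
Uniformly in \(m\), we obtain
\[
  \gg\frac{Y}{m\log X}
\]
square-free moduli \(q=mn\in(X,X+Y]\) with \(\om(n)\leq3\) and
\(\sigma\Kl(1;q)>0\). All prime factors of \(n\) exceed
\(N^\eps>X^\delta\), so \(q\) determines \(m\). The theorem follows from
\[
  \sum_{\substack{m\leq X^\delta\\\om(m)=k-3}}\frac{\mu^2(m)}m
  \gg_k(\log\log X)^{k-3},
\]
which is seen by restricting to primes up to \(X^{\delta/k}\). \qed

\subsection{Proof of Theorem~\ref{thm:short}}

We now take \(m=1\). We need a lower bound for the absolute mass that
holds for all \(T\leq N^{1/3}\). Fix a box \(\fB\subset\cT_7\) on which
all seven coordinates are within \(10^{-3}\) of \(1/7\).

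\begin{lemma}\label{lem:seven}
For large \(N\) and \(1\leq T\leq N^{1/3}\) we have
\(\sum_{n\in\fB}G(n)|\Kl(1;n)|\gg\cM\), with an absolute implied constant.
\end{lemma}

\begin{proof}
Split the primes into \(O((\log N)^7)\) dyadic pieces as in
Lemma~\ref{lem:equi}, and apply~\eqref{eq:Ghat}. Once one prime is singled
out, group the other six into two triples. Their products have sizes
\(U,V\gg N^{3/7-0.003}>T\). For bounded \(\alpha_u\) and any \(q\geq1\),
the mean value theorem \cite[Chapter~9]{IK} and~\eqref{eq:Ghat} give
\begin{equation}\label{eq:mvt}
  \sum_{\chi\bmod q}\int_{\mathbb R}|\widehat G(t)|
  \Bigl|\sum_{u\asymp U}\alpha_u\chi(u)u^{-it}\Bigr|^2dt
  \ll\frac{(qT+U)U}T.
\end{equation}

First single out \(p_7\), which runs over an interval \((P,2P]\). The
Vinogradov--Korobov zero-free region \cite[Chapter~8]{IK} and Perron's
formula give
\[
  \sum_{P<p\leq2P}p^{-it}=\int_P^{2P}\frac{y^{-it}}{\log y}\,dy
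  +O\bigl(P(\log N)^{-10}\bigr)\qquad(|t|\leq N).
\]
The range \(|t|>N\) is negligible by~\eqref{eq:Ghat}. By Cauchy's
inequality and~\eqref{eq:mvt} with \(q=1\), replacing the sum by the
integral costs \(O(NT^{-1}(\log N)^{-10})\) in each piece. Summing over
the pieces and using Mertens' theorem, we get
\[
  \sum_{n\in\fB}G(n)
  =\sum_{p_1,\ldots,p_6}\int\frac{G(p_1\cdots p_6y)}{\log y}\,dy+o(\cM)
  =(\nu(\fB)+o(1))\cM.
\]

Next single out any \(p=p_i\), and fix it. For fixed \(j\geq1\), expand
\(s_j(K(\,\cdot\,;p))\) in characters modulo \(p\). The coefficients are
\(O(p^{-1/2})\) by~\eqref{eq:katz}. By~\eqref{eq:mvt}, the sum of
\(G(n)s_j(K_i)\) over the other six primes in one piece is
\[
  \ll\frac{UV}{T\sqrt p}
  \Bigl(1+\frac{pT}U\Bigr)^{1/2}\Bigl(1+\frac{pT}V\Bigr)^{1/2}
  \ll\frac N{pT}\,N^{-1/42+0.005}.
\]
After summation over \(p\) and the pieces this is \(o(\cM)\). So each
\(K_i\) has the Sato--Tate law in the limit. That law gives mass at most
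\(1/(5\pi)<1/15\) to \([-1/10,1/10]\). For large \(N\), at least half of
the total weight is therefore carried by \(n\) with \(|K_i|>1/10\) for all
seven \(i\). For these \(n\) we have \(|\Kl(1;n)|>10^{-7}\).
\end{proof}

Put \(\beta=\theta-2/3\), \(N=X\) and \(T=X/Y\). Then
\(T^{3/2}\leq N^{1/2-3\beta/2}\). Take \(\eps=c_0\beta^2\), where \(c_0\)
is a small absolute constant. Since \(\eps^*\ll\sqrt\eps\), we have
\(\eps+\eps^*\leq\beta\). Lemma~\ref{lem:seven} and
Proposition~\ref{prop:signed} with \(D=1\) give
\[
  \sideset{}{^\flat}\sum_nG(n)\bigl(|\kappa(n)|+\sigma\kappa(n)\bigr)
  \geq c_1\cM
\]
for an absolute \(c_1>0\). By Shiu's theorem, the terms with \(\om(n)>k\)
contribute at most
\[
  2^{1-k}\sideset{}{^\flat}\sum_n\mu^2(n)G(n)4^{\om(n)}
  \ll2^{-k}\eps^{-4}\cM.
\]
This is less than \(c_1\cM/2\) for some
\(k=4\log_2(1/\eps)+O(1)\ll\log(1/\beta)\). Each remaining term is
\(O(2^k)\), and it vanishes unless \(n\in(X,X+Y]\) is square-free with
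\(\sigma\Kl(1;n)>0\). Since \(\cM=Y/\log X\), the theorem follows. \qed

\end{document}
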